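\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ml}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ent}{Ent}

\title{Analysis of a Time Parallel Multigrid Algorithm for Nonlinear
Problems with Shocks and Vanishing Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a time parallel solver for strictly monotone discretizations of
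Hamilton--Jacobi equations with uniformly convex Hamiltonians in any
dimension, and of convex scalar conservation laws in one dimension. The
viscosity may be purely numerical, and the solution may contain any number
of shocks and rarefactions. The solver combines Newton's method in
space-time, a continuation in the viscosity, and a V-cycle in time with
sampled coarse operators. We prove a contraction estimate for the V-cycle,
a convergence radius for Newton's method that is proportional to the
viscosity, and a polylogarithmic bound for the number of continuation steps.
It follows that all $N$ space-time unknowns can be computed to accuracy
$\varepsilon$ with $O(N\log^6(N/\varepsilon))$ operations in
$O(\log^5(N/\varepsilon))$ parallel steps, with high probability, uniformly
in the viscosity, and without a good initial guess.
\end{abstract}

\section{Introduction}\label{s:intro}

Large parallel computers have more cores than a single time step of an
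evolution problem can keep busy. Methods that work on many time steps at once
have therefore received much attention, in particular since the parareal
algorithm \cite{LMT}, see the survey \cite{GWZ}. Multigrid methods in
space-time go back to \cite{Hackbusch,HV,HVW}, and multigrid reduction in time
(MGRIT) to \cite{MGRIT}. Gander and Neum\"uller \cite{GN} obtained a highly
scalable space-time multigrid method for the heat equation. They studied its
two-grid cycle by local Fourier analysis, and proposed it for general
parabolic problems; for further analysis of such methods see \cite{Notay,CGP}.
For nonlinear problems, convergence estimates are available for parareal
applied to ordinary differential equations \cite{GH} and to semilinear
parabolic equations \cite{LLWZ}.

These estimates rely on diffusion or on regularity, and the methods
deteriorate when transport dominates \cite{DM,Ruprecht}. A particularly hard
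case is a nonlinear equation like Burgers' equation with small viscosity,
whose shocks carry grid scale information over long times, see
\cite[Section 2]{GWZ}. MGRIT was applied to such problems in
\cite{Howse,DanieliM}. The closest work to ours is \cite{DFKS,KDFS}, where a
global linearization is combined with multigrid in time, and mesh independent
convergence is observed in many experiments with shocks. We are not aware of a
proof in the literature that any time parallel method attains nearly linear
work and polylogarithmic parallel time after shocks have formed.

We give such a method and such a proof. As a model problem we consider, on the
torus $\IT^d=\IR^d/\IZ^d$ and for a viscosity $\nu_0\ge0$,
\begin{equation}\label{model}
 \partial_t\phi+H(x,t,\nabla\phi)=\nu_0\Delta\phi
 \quad\text{in }\IT^d\times(0,T),\qquad \phi(\cdot,0)=\phi^0,
\end{equation}
where $H$ is uniformly convex in its last argument and $\phi^0$ is Lipschitz
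continuous. For $d=1$, the function $u=\partial_x\phi$ solves the conservation
law $\partial_tu+\partial_xH(x,t,u)=\nu_0\partial_{xx}u$, with initial data
that are merely bounded.

We use a uniform grid with mesh size $h=1/n$, where $n\ge4$ is a power of two,
and $K$ time steps of size $\tau=T/K$, so that there are $N=Kn^d$ unknowns.
With $E:=\{\pm e_1,\dots,\pm e_d\}$ and $z\in\IZ^d$ we set
\[
 \delta_z\phi(x):=\frac{\phi(x+hz)-\phi(x)}{h},\qquad
 D\phi:=(\delta_e\phi)_{e\in E},\qquad
 \Delta_h:=\frac1h\sum_{e\in E}\delta_e .
\]
A numerical Hamiltonian $H_k:\IT^d\times\IR^E\to\IR$ defines, as in \cite{CL},
the step
\[
 (S_k\phi)(x):=\phi(x)+\tau\nu\Delta_h\phi(x)-\tau H_k(x,D\phi(x)).
\]
Here $\nu$ contains the numerical viscosity, and possibly the physical one. We
also allow a part $\mu\ge0$ of the viscosity to be integrated exactly by
$G_\mu:=\exp(\tau\mu\Delta_h)$. This leads to the nonlinear block triangular
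system
\begin{equation}\label{system}
 \phi^k=S_k(G_\mu\phi^{k-1}),\qquad k=1,\dots,K,
\end{equation}
whose solution we denote by $\phi_\mu=(\phi^0,\phi_\mu^1,\dots,\phi_\mu^K)$.
The usual explicit schemes correspond to $\mu=0$. Since constants can be added
to $\phi$, we normalize $\phi^0(0)=0$. We make the following assumptions, with
constants $c_0,C_0>0$ and $B_0,B_1\ge0$.

\begin{itemize}
\item[(A1)] \emph{Regularity.} The function $H_k(x,q)$ is of class $C^3$. The
 values $H_k(x,0)$ and all partial derivatives of orders one to three are
 bounded by $C_0$. Moreover $\abs{\delta_e\phi^0}\le B_0$ for $e\in E$, and
 $\abs{\partial_{x_i}H_k(x,q)}\le B_1(1+\abs{q}_\infty)$.
\item[(A2)] \emph{Strict monotonicity.} We have $\tau\le C_0h$, and for all
 $(x,q)$ and $e\in E$
 \[
  \pi_e:=\frac{\tau\nu}{h^2}-\frac{\tau}{h}\,\partial_{q_e}H_k(x,q)\ge c_0,
  \qquad 1-\sum_{e\in E}\pi_e\ge c_0 .
 \]
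\item[(A3)] \emph{Convexity.} For
 $\abs{q}_\infty\le B:=(1+B_0)\exp(B_1T)-1$, the second derivative of $H_k$
 at $(x,q)$ in any direction $(\alpha,\beta)\in\IR^d\times\IR^E$ is at least
 $c_0\sum_{i=1}^d(\beta_{e_i}-\beta_{-e_i})^2-C_0\abs{\alpha}^2$.
\end{itemize}
After a cutoff that does not change the solution, these assumptions hold for
standard schemes of Lax--Friedrichs type with any viscosity from order $h$
upward, see Section \ref{s:examples}. Throughout, $c$ and $C$ denote positive
constants that depend only on $d,T,c_0,C_0,B_0,B_1$, and on fixed lattice
vectors and radii where these occur. They never depend on $h$, $\tau$, $\nu$ or
$\mu$.

Forward substitution solves \eqref{system} in $K$ sequential steps. Our main
result, Theorem \ref{t:main}, states that \eqref{system} can be solved to any
accuracy $\varepsilon$ in $O(\log^5(N/\varepsilon))$ parallel steps with
$O(N\log^6(N/\varepsilon))$ operations. This concerns the discrete solution
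itself, including its shock profiles, which the Hopf--Lax and Cole--Hopf
formulas do not provide. We describe the algorithm in Section \ref{s:method}
and analyze its three components in Section \ref{s:analysis}. Section
\ref{s:examples} contains examples, Section \ref{s:parallel} the parallel
complexity, and Section \ref{s:conclusions} a discussion of what remains open.

\section{Multigrid method}\label{s:method}

We call a matrix stochastic if it is nonnegative with row sums one. By (A2),
the Jacobian
\[
 S_k'(\psi)f=f+\tau\nu\Delta_hf-\tau\,\partial_qH_k(\cdot,D\psi)\cdot Df
\]
is stochastic for every $\psi$, and its entries on the $(2d+1)$-point stencil
are at least $c_0$. In particular, $S_k$ is nonexpansive in the maximum norm.
The matrix $G_\mu$ is symmetric and stochastic, and commutes with shifts. A
Newton step for \eqref{system} replaces an iterate $\phi$ by $\phi+y$, where
$y^0=0$ and
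\begin{equation}\label{linear}
 (\mathcal Ly)^k:=y^k-P_ky^{k-1}=f^k,\qquad k=1,\dots,K,
\end{equation}
with $P_k=S_k'(G_\mu\phi^{k-1})G_\mu$ and $f^k=S_k(G_\mu\phi^{k-1})-\phi^k$.
The matrices $P_k$ are stochastic, but their entries vary on the grid scale
near shocks.

We solve \eqref{linear} by multigrid in time. In doing so we assume $K=2^L$,
which can be achieved by appending equations with $P_k=I$ and $f^k=0$. The
ideal coarse operators are products of the $P_k$. They fill in, and we
therefore replace them by samples. For a stochastic matrix $P$, let
$\operatorname{Sample}(P)$ be the random stochastic matrix whose row $x$ is the
empirical distribution of
\[
 M:=9(L+1)
\]
independent draws from the row $x$ of $P$. For $\ell=0,\dots,L$ and all
positive multiples $k\le K$ of $2^\ell$ we define
\[
 \wh P_k^0:=P_k,\qquad
 \wh P_k^\ell:=\wt P_k^{\ell-1}\wt P_{k-2^{\ell-1}}^{\ell-1}\quad(\ell\ge1),
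 \qquad \wt P_k^\ell:=\operatorname{Sample}(\wh P_k^\ell),
\]
with independent random numbers for each pair $(k,\ell)$. One V-cycle, applied
to an approximation $y$, draws these matrices anew and performs three steps.
\begin{enumerate}
\item Compute the residual $r_0:=f-\mathcal Ly$.
\item For $\ell=1,\dots,L$ and all multiples $k$ of $2^\ell$, restrict by
 \[
  r_\ell^k:=r_{\ell-1}^k+\wt P_k^{\ell-1}r_{\ell-1}^{k-2^{\ell-1}} .
 \]
\item Set $s^0:=0$. For $\ell=L,\dots,0$ and all odd multiples $k$ of
 $2^\ell$, relax by
 \[
  s^k:=\wt P_k^\ell s^{k-2^\ell}+r_\ell^k .
 \]
 Then replace $y$ by $y+s$.
\end{enumerate}
We start from $y=0$ and stop as soon as
$K\norm{f-\mathcal Ly}_\infty\le\zeta$, for a given tolerance $\zeta$. Since
$\norm{\mathcal L^{-1}}_\infty\le K$, the error is then at most $\zeta$. Without
sampling, the cycle is cyclic reduction. Monte Carlo corrections of residuals
go back to Halton \cite{Halton}, and elimination with sampled Schur complements
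was developed for graph Laplacians in \cite{PS,KS} and for directed graphs in
\cite{Cohen}. The cycle above adapts these ideas to \eqref{linear}.

To obtain initial guesses for Newton's method we use a continuation. Let
$\mu_*\in[0,1]$ be the value of $\mu$ for which \eqref{system} is to be solved.
With constants $\mu_0\ge1$ and $\theta>0$ to be fixed later, we set
\begin{equation}\label{schedule}
 \mu_{i+1}+h:=\max\Big\{\mu_*+h,\ \frac{\mu_i+h}{1+\theta/\log n}\Big\}.
\end{equation}
This sequence reaches $\mu_*$ after $O(\log^2n)$ steps. The complete algorithm
starts from $\phi^1=\dots=\phi^K=0$, and performs $J$ Newton steps for each of
the values $\mu_0,\mu_1,\dots,\mu_*$ in turn.

For the analysis we need the following form of a result from \cite{MW}.

\begin{lemma}\label{l:MW}
Let $\mathcal K$ be a compact set of symmetric positive definite $d\times d$
matrices. Then there are a finite set $Z\subset\IZ^d\setminus\{0\}$ containing
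$e_1,\dots,e_d$ and Lipschitz functions $a_z\ge0$ on $\mathcal K$ such that
$A=\sum_{z\in Z}a_z(A)zz^\top$ on $\mathcal K$ and $\inf a_{e_i}>0$.
\end{lemma}
\begin{proof}
The matrices $zz^\top$, $z\in\IZ^d$, generate a dense subcone of the positive
semidefinite cone. Every positive definite matrix is thus an interior point of
a cone generated by finitely many of them, and in a neighborhood the
coefficients can be chosen positive and affine. We apply this to $A-\gamma I$,
with a fixed small $\gamma>0$, combine the local choices by a smooth partition
of unity, and add $\gamma\sum_ie_ie_i^\top$.
\end{proof}

\section{Convergence analysis}\label{s:analysis}

Products and inequalities of grid functions are understood pointwise. We write
$P_{k,j}:=P_kP_{k-1}\cdots P_{j+1}$ and $P_{k,k}:=I$. For a stochastic matrix
$P$, the variance
\[
 \Gamma_P(f):=P(f^2)-(Pf)^2
\]
is at each grid point a nonnegative quadratic form in $f$.

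\subsection{V-cycle analysis}

In this subsection $P_1,\dots,P_K$ are arbitrary stochastic matrices.

\begin{lemma}[Residual after one cycle]\label{l:residual}
The correction $s$ satisfies $\mathcal Ls=r_0+\xi$, with
\[
 \xi^k:=\sum_{\ell:\,2^\ell\mid k}\xi_\ell^k,\qquad
 \xi_\ell^k:=(\wt P_k^\ell-\wh P_k^\ell)s^{k-2^\ell}.
\]
\end{lemma}
\begin{proof}
Let $k$ be an odd multiple of $2^j$, and set
$d_\ell:=s^k-\wt P_k^\ell s^{k-2^\ell}-r_\ell^k$ for $0\le\ell\le j$. Then
$d_j=0$. For $1\le\ell\le j$, the index $k-2^{\ell-1}$ is an odd multiple of
$2^{\ell-1}$. Inserting the definition of $s^{k-2^{\ell-1}}$ gives
\[
 d_{\ell-1}=s^k-\wh P_k^\ell s^{k-2^\ell}-r_\ell^k=d_\ell+\xi_\ell^k .
\]
The statement follows, since $(\mathcal Ls-r_0)^k=d_0+\xi_0^k$.
\end{proof}

\begin{definition}[Multilevel seminorm]
For a random sequence $v=(v^k)$ of grid functions we define
\[
 \ml v^2:=\max_{0\le\ell\le L}\ \max_{k:\,2^\ell\mid k}\ \max_x
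 \sum_{0<j\le k,\ 2^\ell\mid j}
 \Big(P_{k,j}\,\IE\,\Gamma_{P_{j,j-2^\ell}}(v^{j-2^\ell})\Big)(x).
\]
\end{definition}

\begin{theorem}[Contraction of the V-cycle]\label{t:V}
The errors $v$ before and $v_+$ after a V-cycle satisfy
\[
 \ml{v_+}\le\tfrac12\ml v,\qquad
 \max_{k,x}\IE\,v_+^k(x)^2\le\tfrac14\ml v^2 .
\]
Starting from $y=0$, the error $v$ after $i\ge1$ cycles satisfies
$\IE\norm v_\infty^2\le4^{-i}NK^3\norm f_\infty^2$.
\end{theorem}
\begin{proof}
We have $v_+=v-s$, and $\mathcal Lv_+=-\xi$ by Lemma \ref{l:residual}. We order
the samples lexicographically in $(k,\ell)$, and let $\mathcal F_k$ be
generated by $v$ and the samples with time index at most $k$. Then $s^k$ and
$v_+^k$ are $\mathcal F_k$-measurable. Given $v$ and all samples preceding
$(k,\ell)$, the function $\xi_\ell^k$ has mean zero and variance
$M^{-1}\Gamma_{\wh P_k^\ell}(s^{k-2^\ell})$. Hence
$\IE[\xi^k\mid\mathcal F_{k-1}]=0$, and the $\xi_\ell^k$ are orthogonal.

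The matrix $\wh P_k^\ell$ only involves samples with time index in
$(k-2^\ell,k]$, and is thus independent of $s^{k-2^\ell}$. For $\ell\ge1$ its
two factors are independent, and so $\IE\wh P_k^\ell=P_{k,k-2^\ell}$ by
induction. Since $\Gamma_P(f)$ is concave in $P$, Jensen's inequality gives
\[
 \IE(\xi^k)^2\le\frac1M\sum_{\ell:\,2^\ell\mid k}
 \IE\,\Gamma_{P_{k,k-2^\ell}}(s^{k-2^\ell}).
\]
For each level $\ell$ we factor out $P_{k,k'}$, where $k'$ is the largest
multiple of $2^\ell$ not exceeding $k$, and obtain
\begin{equation}\label{noise}
 \sum_{j\le k}P_{k,j}\IE(\xi^j)^2\le\frac{L+1}{M}\ml s^2=\frac19\ml s^2 .
\end{equation}
Now let $2^\ell\mid k$ and $k':=k-2^\ell$. The terms in
$v_+^k=P_{k,k'}v_+^{k'}-\sum_{k'<j\le k}P_{k,j}\xi^j$ are orthogonal, and
$(P_{k,j}\xi^j)^2\le P_{k,j}(\xi^j)^2$. Therefore
\[
 \IE(v_+^k)^2+\IE\,\Gamma_{P_{k,k'}}(v_+^{k'})
 \le P_{k,k'}\IE(v_+^{k'})^2+\sum_{k'<j\le k}P_{k,j}\IE(\xi^j)^2 .
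\]
Iterating this down to $v_+^0=0$ and using \eqref{noise}, we see that both
$\ml{v_+}^2$ and $\max_{k,x}\IE\,v_+^k(x)^2$ are bounded by $\ml s^2/9$. With
$\ml s\le\ml v+\ml{v_+}$ we get $\ml{v_+}\le\frac12\ml v$ and
$\ml s\le\frac32\ml v$, which proves the first two estimates. The last one
follows since the initial error satisfies
$\ml v^2\le K\norm v_\infty^2\le K^3\norm f_\infty^2$.
\end{proof}

\subsection{Newton analysis}

From now on we fix $\mu\ge0$, write $G=G_\mu$, and linearize at the exact
solution:
\[
 \psi^k:=G\phi_\mu^{k-1},\qquad Q_k:=S_k'(\psi^k),\qquad P_k:=Q_kG .
\]
The norm in which we measure errors is a discrete version of the BMO norm used
for quadratic backward stochastic equations, and the proof of Theorem
\ref{t:Newton} follows the small data argument of Tevzadze \cite{Tevzadze}.

\begin{definition}[Potential and error norm]
For sequences $g=(g^k)_{k=1}^K$ and $v=(v^k)_{k=0}^K$ of grid functions we set
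\[
 U(g):=\max_{k,x}\sum_{j=1}^k\big(P_{k,j}\abs{g^j}\big)(x),\qquad
 \norm v_\mu:=\norm v_\infty+U(\Gamma(v))^{1/2},
\]
where $\Gamma(v)^k:=\Gamma_{P_k}(v^{k-1})$.
\end{definition}

This is a norm, and
\begin{equation}\label{equiv}
 \norm v_\infty\le\norm v_\mu\le2K\norm v_\infty .
\end{equation}

\begin{lemma}[Energy estimates]\label{l:energy}
Let $v^k=P_kv^{k-1}+r^k$ for $k=1,\dots,K$.
\begin{itemize}
\item[(i)] If $v^0=0$, then $\norm v_\mu\le3U(r)$.
\item[(ii)] If $r^k\le\eta_k$ with numbers $\eta_k\ge0$, then
 $\norm v_\mu\le4(\norm v_\infty+\sum_k\eta_k)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have
\[
 (v^k)^2=(P_kv^{k-1})^2+r^k(v^k+P_kv^{k-1})
 \le P_k(v^{k-1})^2-\Gamma(v)^k+2\norm v_\infty\abs{r^k}.
\]
Iteration gives $U(\Gamma(v))\le\norm v_\infty^2+2\norm v_\infty U(r)$. In case
(i) we have $\norm v_\infty\le U(r)$. In case (ii) we use
$\abs{r^j}\le2\eta_j-r^j$ and $\sum_{j\le k}P_{k,j}r^j=v^k-P_{k,0}v^0$ to get
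$U(r)\le2\sum_k\eta_k+2\norm v_\infty$. Both statements follow.
\end{proof}

\begin{lemma}[The variance controls the gradient]\label{l:gradient}
Every grid function $f$ satisfies
\[
 \Gamma_{P_k}(f)\ge c\,(h^2+\tau\mu)\abs{DGf}^2\ge c\,\tau(\mu+h)\abs{DGf}^2 .
\]
\end{lemma}
\begin{proof}
We have $\Gamma_{P_k}(f)=\Gamma_{Q_k}(Gf)+Q_k\Gamma_G(f)$. For the first term,
(A2) gives
\[
 \Gamma_{Q_k}(g)(x)=\frac12\sum_{y,y'}Q_k(x,y)Q_k(x,y')(g(y)-g(y'))^2
 \ge c_0^2h^2\abs{Dg(x)}^2 .
\]
For the second term let $\sigma:=\tau\mu$. From
$\Delta_h(g^2)-2g\Delta_hg=\abs{Dg}^2$ and Jensen's inequality we obtain
\[
 \Gamma_G(f)=\int_0^\sigma\exp(t\Delta_h)
 \big|D\exp((\sigma-t)\Delta_h)f\big|^2\,dt\ge\sigma\abs{DGf}^2 .
\]
It remains to use $Q_k(x,x)\ge c_0$ and $\tau\le C_0h$.
\end{proof}

\begin{theorem}[Convergence radius]\label{t:Newton}
There is a constant $\varrho>0$ with the following property. If an iterate
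$\phi_\mu+v$ satisfies $v^0=0$ and $\norm v_\mu\le\varrho(\mu+h)$, then the
next exact Newton iterate $\phi_\mu+v_+$ satisfies
\[
 \norm{v_+}_\mu\le\frac{\norm v_\mu^2}{3\varrho(\mu+h)} .
\]
\end{theorem}
\begin{proof}
We have $v_+^k=P_kv_+^{k-1}+r^k$ with
\begin{align*}
 r^k={}&\big[S_k(\psi^k+Gv^{k-1})-S_k(\psi^k)-Q_kGv^{k-1}\big]\\
 &+\big[S_k'(\psi^k+Gv^{k-1})-Q_k\big]G(v_+^{k-1}-v^{k-1}).
\end{align*}
By (A1),
$\abs{r^k}\le C\tau\abs{DGv^{k-1}}(\abs{DGv^{k-1}}+\abs{DGv_+^{k-1}})$.
Lemma \ref{l:energy}(i), Lemma \ref{l:gradient} and the Cauchy--Schwarz
inequality give
\[
 \norm{v_+}_\mu\le\frac{C_1}{\mu+h}\norm v_\mu
 \big(\norm v_\mu+\norm{v_+}_\mu\big)
\]
with a constant $C_1$. The statement follows with $\varrho:=1/(4C_1)$.
\end{proof}

\subsection{Continuation analysis}

The radius in Theorem \ref{t:Newton} is as small as $O(h)$. To stay inside it
with few continuation steps, we need to know that $\phi_\mu$ depends on $\mu$
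in an almost Lipschitz way. The classical bound $O(\mu^{1/2})$ for the
vanishing viscosity error would be too weak. For the differential equation
with a uniformly convex Hamiltonian, the sharp bound $O(\mu\abs{\log\mu})$ was
obtained by Chaintron and Daudin \cite{CD}, see also \cite{CG}, from an entropy
estimate for the adjoint equation of Evans \cite{Evans}. We use the same
strategy, but we have to bound the derivative with respect to $\mu$, and do so
for shocks that are only a few cells wide, where the chain rule is not
available.

We write $\phi=\phi_\mu$, and introduce the central gradient and the second
differences
\[
 \nabla_h:=\tfrac12(\delta_{e_i}-\delta_{-e_i})_{i=1}^d,\qquad
 w_z:=\frac{\delta_z+\delta_{-z}}h=-\delta_z\delta_{-z},
\]
so that $\Delta_h=\sum_iw_{e_i}$.

\begin{lemma}[First differences]\label{l:first}
We have $\norm\phi_\infty\le C$, and both $\abs{D\phi^k}_\infty$ and
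$\abs{D\psi^k}_\infty$ are at most $B$. For each fixed $z\in\IZ^d$,
\begin{equation}\label{shift}
 \delta_z\phi^k\le P_k\delta_z\phi^{k-1}
 -\tau z\cdot\nabla_xH_k(\cdot,D\psi^k)
 -2c_0\tau h\abs{\nabla_h\delta_z\psi^k}^2+C\tau h .
\end{equation}
\end{lemma}
\begin{proof}
The first bound holds since $S_k$ and $G$ are nonexpansive and
$\abs{S_k0}\le C_0\tau$. Let $b_k:=\max_{e\in E}\norm{\delta_e\phi^k}_\infty$.
Since $G$ commutes with shifts, $\abs{D\psi^k}_\infty\le b_{k-1}$. By (A1),
shifting by $he$ commutes with $S_k$ at $\psi^k$ up to an error
$\tau hB_1(1+b_{k-1})$. Hence $1+b_k\le(1+\tau B_1)(1+b_{k-1})$, and
$b_k\le B$. For \eqref{shift} we expand
\[
 H_k(x+hz,D\psi^k(x+hz))=H_k\big(x+hz,\,D\psi^k(x)+hD\delta_z\psi^k(x)\big)
\]
to first order at $(x,D\psi^k(x))$, and bound the remainder from below by (A3).
\end{proof}

The next lemma is a one-sided estimate of Oleinik type, compare
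\cite{Oleinik,LT}. It needs no semiconcavity of the initial data.

\begin{lemma}[One-sided second differences]\label{l:onesided}
For each fixed $z\in\IZ^d\setminus\{0\}$, the numbers
$m_k:=\max\{0,\max_xw_z\phi^k(x)\}$ satisfy
\[
 \tau\sum_{k=0}^{K-1}m_k\le C\log n .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{l:first} we have $m_k\le C/h$, and thus $\tau m_k\le C$. Adding
\eqref{shift} for $z$ and $-z$ and dividing by $h$ gives
\begin{equation}\label{second}
 w_z\phi^k\le P_kw_z\phi^{k-1}-2c_0\tau\abs{\nabla_h\delta_z\psi^k}^2+C\tau .
\end{equation}
Let $R:=2\abs z_1$ and $1\le k\le K-R$, and set $m:=m_{k-1}$ and
$g:=w_z\psi^k\le m$. Since
$P_kw_z\phi^{k-1}=m-Q_k(m-g)\le m-c_0(m-g)$, we obtain
\[
 w_z\phi^k\le m+C\tau-\Theta,\qquad
 \Theta:=c_0(m-g)+2c_0\tau\abs{\nabla_h\delta_z\psi^k}^2\ge0 .
\]
We claim that within $\ell^1$-distance $Rh$ of any grid point $x$ there is a
point $y$ with $\Theta(y)\ge c\tau m^2$. If $g\le m/2$ at $x+hz$ or at $x+2hz$,
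this follows from $\tau m\le C$. Otherwise
\[
 \delta_z\psi^k(x+2hz)-\delta_z\psi^k(x)=h\big(g(x+hz)+g(x+2hz)\big)\ge hm .
\]
We connect $x$ to $x+2hz$ by $\abs z_1$ axis parallel steps of length $2h$. At
the midpoint $y$ of one of them we have
$\abs{\nabla_h\delta_z\psi^k(y)}\ge m/R$, which proves the claim.

Let $X$ be the matrix with ones on the $(2d+1)$-point stencil and zeros
elsewhere. It commutes with $G$, and $Q_j\ge c_0X$ entrywise. By the claim,
$P_{k+R,k}\Theta\ge c_0^RG^RX^R\Theta\ge c\tau m^2$ at every grid point.
Applying \eqref{second} for $R$ further steps, we get
\[
 m_{k+R}\le m_{k-1}-c\tau m_{k-1}^2+C\tau ,
\]
where we decrease $c$, if necessary, to make the right hand side nonnegative.
The concavity of the logarithm and $m^2/(1+m)\ge m-1$ then give
\[
 c\tau m_{k-1}\le\log(1+m_{k-1})-\log(1+m_{k+R})+C\tau .
\]
We sum over $k=1,\dots,K-R$. The logarithms telescope to at most $C\log n$, and
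each of the remaining terms $\tau m_k$, of which there are at most $R$, is
bounded by $C$.
\end{proof}

\begin{lemma}[Squared second differences]\label{l:squares}
For each fixed $R$, the functions
\[
 W_R^k(x):=\max\big\{\abs{\delta_{e_i}\delta_{e_j}\psi^k(x+hz)}:
 1\le i,j\le d,\ \abs z_1\le R\big\}
\]
satisfy $W_R^k\le C/h$ and $U(h^2W_R^2)\le C$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{l:first}. By \eqref{shift}, the bounded
sequence $v=\delta_z\phi$ satisfies $v^k\le P_kv^{k-1}+C\tau$. Lemma
\ref{l:energy}(ii) gives $\norm v_\mu\le C$, and Lemma \ref{l:gradient} gives
$U(h^2\abs{D\delta_z\psi}^2)\le C$. We conclude with
$\delta_{e_i}\delta_{e_j}\psi^k(x+hz)
=\delta_{e_i}(\delta_{z+e_j}-\delta_z)\psi^k(x)$.
\end{proof}

We can now prove the central estimate.

\begin{theorem}[Dependence on the viscosity]\label{t:viscosity}
For all $\mu\ge0$ we have
\[
 \norm{\partial_\mu\phi_\mu}_\infty\le C\log n .
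\]
\end{theorem}
\begin{proof}
Differentiating \eqref{system} gives
$\partial_\mu\phi^k=P_k\partial_\mu\phi^{k-1}+\tau Q_k\Delta_h\psi^k$, with
$\partial_\mu\phi^0=0$. We fix a time index $k_*\ge1$ and a grid point $x_*$,
and define probability row vectors by
\[
 \rho^{k_*}:=\text{unit mass at }x_*,\qquad
 \wt\rho^{\,k}:=\rho^kQ_k,\qquad \rho^{k-1}:=\wt\rho^{\,k}G .
\]
We write $\rho(g):=\sum_x\rho(x)g(x)$, and all sums over $k$ run from $1$ to
$k_*$. Then
\begin{equation}\label{represent}
 \partial_\mu\phi^{k_*}(x_*)=\tau\sum_k\wt\rho^{\,k}(\Delta_h\psi^k).
\end{equation}
By Lemma \ref{l:onesided}, this is at most $C\log n$. We prove the lower bound
in three steps.

\emph{Step 1: entropy.} Let $\Ent(\rho):=\sum_x\rho(x)\log\rho(x)$, which lies
in $[-d\log n,0]$. We introduce the column sums $\kappa_k(y):=\sum_xQ_k(x,y)$
and the dissipation
\[
 F_k:=\sum_{x,y}Q_k(x,y)\Big(\sqrt{\wt\rho^{\,k}(y)}-\sqrt{\rho^k(x)}\Big)^2 .
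\]
We drop the index $k$ where possible. With $\log t\le2(\sqrt t-1)$ we get
\begin{align*}
 \Ent(\wt\rho)-\Ent(\rho)
 &=\sum_{x,y}\rho(x)Q(x,y)\log\frac{\wt\rho(y)}{\rho(x)}\\
 &\le2\sum_{x,y}Q(x,y)\Big(\sqrt{\rho(x)\wt\rho(y)}-\rho(x)\Big)
 =\wt\rho(\kappa-1)-F ,
\end{align*}
where terms with $\rho(x)=0$ are zero. Since $G$ is doubly stochastic,
$\Ent(\rho^{k-1})\le\Ent(\wt\rho^{\,k})$. Summation gives
\begin{equation}\label{entropy}
 \sum_k\big(F_k-\wt\rho^{\,k}(\kappa_k-1)\big)\le d\log n .
\end{equation}
Comparing both values below with $\sqrt{\rho(x)}$ and using (A2), we also have
\begin{equation}\label{fisher}
 \sum_x\Big(\sqrt{\wt\rho(x+he)}-\sqrt{\wt\rho(x)}\Big)^2\le\frac2{c_0}F,
 \qquad e\in E .
\end{equation}

\emph{Step 2: column sums.} Let $b_e(x):=\partial_{q_e}H_k(x,D\psi(x))$ and
$H_{ee'}(x):=\partial_{q_e}\partial_{q_{e'}}H_k(x,D\psi(x))$. The form of the
entries of $Q$ and a Taylor expansion give
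\begin{equation}\label{column}
 \kappa-1=-\tau\sum_{e}\delta_{-e}b_e
 =-\tau\sum_{e,e'}H_{ee'}\,\delta_{-e}\delta_{e'}\psi+O(\tau+\tau hW_R^2).
\end{equation}
Here and below $R$ is a sufficiently large constant. By (A1) and (A3), the
symmetric matrices $A(x):=\sum_{e,e'}H_{ee'}(x)\,e\,e'^\top$ satisfy
$4c_0I\le A\le CI$. Lemma \ref{l:MW} gives a fixed finite set $Z$ and a
representation
\[
 A(x)=\sum_{z\in Z}a_z(x)zz^\top,\qquad 0\le a_z\le C,\qquad a_{e_i}\ge c .
\]
The coefficients $H_{ee'}$ and $a_z$ are bounded Lipschitz functions of
$(x,D\psi(x))$.

For fixed $z,z'\in\IZ^d$, telescoping along lattice paths writes
$\delta_z\delta_{z'}\psi$ as a signed sum of shifts of the functions
$\delta_{e_i}\delta_{e_j}\psi$, with total weights $z_iz'_j$. A shift differs
from the identity by $h$ times a sum of shifted operators $\delta_e$. Hence
\[
 \delta_z\delta_{z'}\psi=\sum_{i,j}z_iz_j'\,\delta_{e_i}\delta_{e_j}\psi
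 +h\sum_{e\in E}\delta_eg_e,\qquad \abs{g_e}\le CW_R .
\]
Applied to the double sum in \eqref{column} and to $\sum_za_zw_z\psi$, this
identity gives the same leading term
$\sum_{i,j}A_{ij}\delta_{e_i}\delta_{e_j}\psi$. Therefore
\[
 \kappa-1=\tau\sum_{z\in Z}a_zw_z\psi+O(\tau+\tau hW_R^2)+\mathcal R,
\]
where $\mathcal R$ is a sum of a bounded number of terms $\tau h\,a\,\delta_eg$
with $\abs a\le C$, $\abs{Da}\le C(1+W_R)$ and $\abs g\le CW_R$. We estimate
such a term by summation by parts, using $hW_R\le C$:
\begin{align*}
 \tau h\,\abs{\wt\rho(a\,\delta_eg)}
 &=\tau h\Big|\sum_xg\,\delta_{-e}(\wt\rho a)\Big|\\
 &\le C\tau\sum_x\abs{\wt\rho(x-he)-\wt\rho(x)}\,W_R(x)
 +C\tau+C\tau h\,\wt\rho(W_R^2).
\end{align*}
We factor the difference of $\wt\rho$ into the difference and the sum of the
square roots. By \eqref{fisher} and the Cauchy--Schwarz inequality, the first
term on the right is at most $C\tau F^{1/2}\wt\rho(W_{R+1}^2)^{1/2}$. Now we use
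Young's inequality, $\tau\le C_0h$ and
$\wt\rho(W_{R+1}^2)\le\rho(W_{R+2}^2)$, and arrive at
\begin{equation}\label{chain}
 \Big|\wt\rho(\kappa-1)-\tau\,\wt\rho\Big(\sum_{z\in Z}a_zw_z\psi\Big)\Big|
 \le F+C\tau+Ch^2\rho(W_{R+2}^2).
\end{equation}

\emph{Step 3: summation.} The vector $\rho^k$ is the row $x_*$ of $P_{k_*,k}$.
Lemma \ref{l:squares} thus bounds the sum over $k$ of the last term in
\eqref{chain} by $C$. Combining \eqref{entropy} and \eqref{chain}, we get
\[
 -\tau\sum_k\wt\rho^{\,k}\Big(\sum_{z\in Z}a_zw_z\psi^k\Big)\le C\log n .
\]
Let $\overline m_k:=\max\{0,\max_{z\in Z,\,x}w_z\psi^k(x)\}$. Lemma
\ref{l:onesided} gives $\tau\sum_k\overline m_k\le C\log n$, and
\[
 -\sum_{z}a_zw_z\psi^k
 =\sum_za_z(\overline m_k-w_z\psi^k)-\overline m_k\sum_za_z
 \ge-c\,\Delta_h\psi^k-C\overline m_k .
\]
Hence \eqref{represent} is at least $-C\log n$, which completes the proof.
\end{proof}

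Theorem \ref{t:Newton} needs a stronger norm than the maximum norm. Concavity
of the scheme provides it.

\begin{theorem}[Initial guesses]\label{t:guess}
There is a constant $C_2$ such that for all $\mu'\ge\mu\ge0$
\[
 \norm{\phi_\mu}_\mu\le C_2,\qquad
 \norm{\phi_{\mu'}-\phi_\mu}_\mu\le C_2(\mu'-\mu)\log n .
\]
\end{theorem}
\begin{proof}
We have
\[
 \phi_\mu^k-P_k\phi_\mu^{k-1}
 =\tau\big(\partial_qH_k(\cdot,D\psi^k)\cdot D\psi^k-H_k(\cdot,D\psi^k)\big)
 \le C\tau ,
\]
and the first estimate follows from Lemmas \ref{l:energy}(ii) and
\ref{l:first}. For the second one let $v:=\phi_{\mu'}-\phi_\mu$. By (A3), the
map $S_k$ is concave on the convex set of grid functions with
$\abs{D\psi}_\infty\le B$. This set contains both $\psi^k$ and
$G_{\mu'}\phi_{\mu'}^{k-1}$. Hence
\[
 v^k\le Q_k\big(G_{\mu'}\phi_{\mu'}^{k-1}-\psi^k\big)
 =P_kv^{k-1}+\tau Q_k\int_\mu^{\mu'}G_t\Delta_h\phi_{\mu'}^{k-1}\,dt
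 \le P_kv^{k-1}+\eta_k,
\]
with $\eta_k:=\tau(\mu'-\mu)\max\{0,\max_x\Delta_h\phi_{\mu'}^{k-1}(x)\}$.
Lemma \ref{l:onesided}, applied to $\phi_{\mu'}$, bounds $\sum_k\eta_k$ by
$C(\mu'-\mu)\log n$. Theorem \ref{t:viscosity} gives the same bound for
$\norm v_\infty$, and we conclude with Lemma \ref{l:energy}(ii).
\end{proof}

\section{Examples}\label{s:examples}

We now verify (A1)--(A3) for two standard schemes.

\begin{example}[Conservation laws with shocks]\label{ex:cl}
We consider $\partial_tu+\partial_xf(u)=\nu_0\partial_{xx}u$ with $f\in C^3$,
discretized by
\begin{gather*}
 u_j^k=u_j^{k-1}-\frac\tau h\big(f_{j+1/2}^{k-1}-f_{j-1/2}^{k-1}\big),\\
 f_{j+1/2}:=\frac{f(u_j)+f(u_{j+1})}2-\frac\nu h(u_{j+1}-u_j).
\end{gather*}
Let $\bar u$ be the mean of the initial values, let
$\abs{u_j^0-\bar u}\le B_0$, and suppose that $f''>0$ and $\abs{f'}<a$ on
$[\bar u-B_0,\bar u+B_0]$. We take any $\nu\ge ah/2$, and
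$\tau=\lambda h^2/\nu$ with a fixed $\lambda\in(0,1/4)$. The choice $\nu=ah/2$
gives the global Lax--Friedrichs flux for the inviscid equation, and $\nu=\nu_0$
the central scheme for the viscous one.

With $u_j=\bar u+\delta_{e_1}\phi(jh)$, this scheme is obtained from
\eqref{system} for $\mu=0$ and
\[
 H_k(q)=\tfrac12\big(f(\bar u+q_{e_1})+f(\bar u-q_{-e_1})\big).
\]
Here $B_1=0$ and $B=B_0$. We modify $f$ outside $[\bar u-B_0,\bar u+B_0]$ such
that its first three derivatives are bounded and $\abs{f'}\le a'<a$. By Lemma
\ref{l:first}, this does not change the solution. Then (A1) and (A3) hold, and
(A2) holds since
\[
 \tau\le\frac{2\lambda h}a,\qquad
 \pi_e\ge\lambda\Big(1-\frac{a'}a\Big),\qquad
 1-\sum_e\pi_e\ge1-4\lambda .
\]
All constants are independent of $\nu$ and of the variation of $u^0$. An error
$\varepsilon h/2$ in $\phi$ gives an error of at most $\varepsilon$ in every
$u_j^k$. Burgers' equation is the case $f(u)=u^2/2$.
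\end{example}

\begin{example}[Hamilton--Jacobi equations]\label{ex:hj}
In any dimension we discretize \eqref{model} by
\[
 \phi^k=\phi^{k-1}-\tau H(x,t_{k-1},\nabla_h\phi^{k-1})
 +\tau\nu\Delta_h\phi^{k-1},\qquad t_k=k\tau,
\]
see \cite{CL}. We assume that $H$ is $C^3$ in $(x,p)$, with locally bounded
derivatives uniformly in $t$, that
$\abs{\partial_{x_i}H}\le B_1(1+\abs p_\infty)$, and that
$\partial_p^2H\ge\gamma I$ with $\gamma>0$ and
$\abs{\partial_{p_i}H}\le a''<a$ for $\abs p_\infty\le B$. We take
$\nu\ge ah/2$ and $\tau=\lambda h^2/\nu$ with a fixed
$\lambda\in(0,1/(2d))$. After composing each component of $p$ with a smooth
cutoff that is the identity on $[-B,B]$, we may assume that
$\abs{\partial_{p_i}H}\le a'<a$ everywhere and that (A1) holds. Then
$\pi_e\ge\lambda(1-a'/a)$ and $1-\sum_e\pi_e=1-2d\lambda$, which gives (A2).
For (A3), the mixed derivatives in $x$ and $p$ are absorbed by Young's
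inequality.
\end{example}

In both examples one can also keep $\nu=ah/2$, and thus a time step
proportional to $h$, and treat a physical viscosity $\nu_0\le1$ by choosing
$\mu_*=\nu_0$.

\section{Parallelization}\label{s:parallel}

We count operations in exact real arithmetic. An arithmetic operation, a
comparison, a memory access, the evaluation of an elementary function, of $H_k$
or of $\partial_qH_k$, and the generation of a uniform random number each cost
one unit, and concurrent reads are allowed. The work is the total number of
operations, and the depth is the number of parallel steps.

\begin{lemma}[Cost of one cycle]\label{l:cost}
Setting up a Newton system and performing one V-cycle for it, including the
sampling and the stopping test, takes $O(N\log^2N)$ work and
$O(\log N\log\log N)$ depth.
\end{lemma}
\begin{proof}
We apply $G_\mu$ by the fast Fourier transform, for all time steps at once.
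Thus $f$, the Jacobians, the residual and its maximum norm take $O(N\log N)$
work and $O(\log N)$ depth. We also compute one row of $G_\mu$ and its
cumulative sums. To draw from a row of $P_k$, we draw a point of the stencil
from the Jacobian of $S_k$, and add a displacement drawn from $G_\mu$ by
bisection, at a cost $O(\log n)$. Each row of $\wt P_k^\ell$ is stored as a
list of $M$ indices. For $\ell\ge1$, a draw from $\wh P_k^\ell$ then consists of
two random lookups, and the product is never formed. All levels together have
$O(N)$ rows, and $M=O(\log N)$. Sampling, restriction and relaxation on one
level are parallel in $k$ and $x$, and summing over a row takes depth
$O(\log M)$.
\end{proof}

\begin{theorem}[Parallel complexity]\label{t:main}
Assume {\rm(A1)--(A3)}, let $\mu_*\in[0,1]$ and $\varepsilon\in(0,1/2]$, and set
$\Lambda:=\log(N/\varepsilon)$. The parameters $\mu_0,\theta,J,\zeta$ can be
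chosen such that the algorithm of Section \ref{s:method} returns an
approximation $\phi$ with
\[
 \max_{k,x}\abs{\phi^k(x)-\phi_{\mu_*}^k(x)}\le\varepsilon .
\]
It performs $O(\log^2n\,\log\Lambda)$ Newton steps. With probability at least
$1-1/N$ it needs
\[
 O(N\Lambda^6)\ \text{work}\qquad\text{and}\qquad O(\Lambda^5)\ \text{depth}.
\]
The implied constants depend only on $d,T,c_0,C_0,B_0,B_1$.
\end{theorem}
\begin{proof}
With $\varrho$ from Theorem \ref{t:Newton} and $C_2$ from Theorem
\ref{t:guess} we choose
\[
 \mu_0:=\max\Big\{1,\frac{C_2}\varrho\Big\},\qquad
 \theta:=\frac\varrho{2C_2},\qquad
 \zeta:=\frac{\min\{\varepsilon,\varrho h\}}{16K^2},
\]
and let $J$ be the smallest positive integer with
$(2/3)^{2^J-1}\varrho(\mu_0+1)\le4K\zeta$. Then $J=O(\log\Lambda)$.

We show by induction that the stage with $\mu=\mu_i$ starts from an error $v$
with $\norm v_\mu\le\varrho(\mu+h)$, and ends with an error satisfying
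$\norm v_\infty\le4K\zeta$. For $i=0$, the initial error is $-\phi_{\mu_0}$ with
its entry for $k=0$ replaced by zero. Its norm is at most
$C_2\le\varrho\mu_0$.

Within a stage, let $x_j$ be the norm $\norm\cdot_\mu$ of the error after $j$
Newton steps, divided by $\varrho(\mu+h)$. Each linear system is solved up to an
error $\zeta$ in the maximum norm. By Theorem \ref{t:Newton} and \eqref{equiv},
$x_j\le1$ implies
\[
 x_{j+1}\le\frac{x_j^2}3+b,\qquad
 b:=\frac{2K\zeta}{\varrho(\mu+h)}\le\frac18 .
\]
Hence $x_j\le\max\{(2/3)^{2^j-1},2b\}\le1$ for all $j$, and the stage ends with
an error of at most $4K\zeta$. By \eqref{schedule},
$\mu_i-\mu_{i+1}\le\theta(\mu_{i+1}+h)/\log n$. Theorem \ref{t:guess} and
\eqref{equiv} thus bound the initial error of the next stage, in the norm
$\norm\cdot_{\mu_{i+1}}$, by
\[
 C_2(\mu_i-\mu_{i+1})\log n+8K^2\zeta
 \le\frac\varrho2(\mu_{i+1}+h)+\frac\varrho2h\le\varrho(\mu_{i+1}+h).
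\]
This closes the induction. The final error is at most
$4K\zeta\le\varepsilon$, whatever the samples are.

All Newton iterates are within a distance $C$ of the current solution, and so
the right hand sides in \eqref{linear} satisfy $\norm f_\infty\le C$. The
stopping test is passed once the error of the linear system is at most
$\zeta/(2K)$. By Theorem \ref{t:V} and Markov's inequality, the probability
that it has not been passed after $i$ cycles is at most
$C4^{-i}NK^5\zeta^{-2}$. Since $\log(1/\zeta)=O(\Lambda)$, a union bound shows
that, with probability at least $1-1/N$, each of the $O(\log^2n\log\Lambda)$
linear systems needs only $O(\Lambda)$ cycles. There are then
$O(\Lambda^3\log\Lambda)$ cycles in total, and Lemma \ref{l:cost} gives the
bounds on work and depth.
\end{proof}

On $p$ processors, the running time is thus $O(N\Lambda^6/p+\Lambda^5)$ by
Brent's principle \cite{Brent}. Up to logarithmic factors, this is perfect
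strong and weak scaling for up to one processor per space-time unknown. Time
stepping cannot make use of more than one processor per spatial unknown.

\section{Conclusions}\label{s:conclusions}

Shocks do not prevent time parallelization. For convex Hamilton--Jacobi
equations, and for convex conservation laws in one dimension, the solution of a
standard strictly monotone scheme can be computed with nearly linear work in
polylogarithmic parallel time. The bounds hold from the parabolic regime to the
inviscid limit. They rest on the fact that the convergence radius of Newton's
method and the distance between solutions with comparable viscosities are of
the same size, up to one logarithm.

This is a complexity result. We have not optimized the powers of the logarithm
and have not tested the method numerically. The analysis uses periodic uniform
grids, uniform convexity, and strict monotonicity. It therefore does not cover
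Godunov's scheme, schemes of higher order, nonconvex fluxes, conservation laws
in several dimensions, or systems. It is also open whether the same bounds can
be attained without randomization.

\end{document}
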